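\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{question}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\newcommand{\rr}{\mathbf{r}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\HYP}{HYP}

\begin{document}

\title[Generic reducibility, Turing degrees, and rigidity]{Generic reducibility,
Turing degrees, and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

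\begin{abstract}
A set $A$ is \emph{generically reducible} to $B$ if one enumeration operator turns every correct partial description of $B$ with domain of density $1$ into such a description of $A$. We prove that the resulting degree structure has no nontrivial Borel automorphism, and that it is rigid under the axiom of determinacy and in Solovay's model. In ZFC we show that the ideal generated by the degrees of sets of density $1$ is first-order definable, and that every automorphism fixes each embedded Turing degree modulo this ideal. We also show that an automorphism which maps the embedded Turing degrees onto themselves is the identity.
\end{abstract}

\maketitle

\section{Introduction}

An algorithm can be useful even though it fails to halt on a few inputs. Kapovich, Miasnikov, Schupp and Shpilrain \cite{KMSS} made this precise for decision problems in group theory, and Jockusch and Schupp \cite{JS} carried the idea over to computability theory, where it leads to the \emph{generic degrees}. These have since been studied by Igusa \cite{Igusa}, Dzhafarov and Igusa \cite{DI}, Cholak and Igusa \cite{CI}, Astor, Hirschfeldt and Jockusch \cite{AHJ}, and Hirschfeldt \cite{H}, among others.

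The basic global question about a degree structure is whether it is \emph{rigid}, that is, whether each degree is determined by its place in the ordering. For the Turing degrees, Slaman and Woodin \cite{SW} showed that every automorphism is induced by an arithmetic function, and a recent preprint of OpenAI \cite{OAI} proves rigidity from this. Kjos-Hanssen \cite{KH} adapted the argument to show that the truth-table degrees have no nontrivial Baire measurable automorphism, and are rigid under the axiom of determinacy (AD). We take up the question for the generic degrees.

\begin{defn}
A set $Q\subseteq\omega$ is \emph{null} if it has asymptotic density $0$. We identify sets with their characteristic functions and partial functions with their graphs. A \emph{description} of a set $B$ is a partial function $\Psi\subseteq B$ whose domain has density $1$. We write $A\le_g B$ if there is an enumeration operator $W$ such that $W(\Psi)$ is a description of $A$ for every description $\Psi$ of $B$. The degree of $B$ under $\le_g$ is denoted by $\deg B$, or by $\bb$.
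\end{defn}

This is the original, uniform, reducibility of \cite{JS}. Its degrees form an upper semilattice with least element $\mathbf 0$ and with join induced by $\oplus$. Two families of degrees will concern us.

\begin{defn}
Let $R_n$ be the set of numbers divisible by $2^n$ but not by $2^{n+1}$, and let $\mathcal R(X)=\bigcup_{n\in X}R_n$. The degrees $\rr(X)=\deg\mathcal R(X)$ are the \emph{embedded Turing degrees}. The degrees $\nn(Q)=\deg(\omega\setminus Q)$, for $Q$ null, are the \emph{density-$1$ degrees}.
\end{defn}

By \cite{JS}, $\rr(X)\le\rr(Y)$ if and only if $X\le_T Y$. The next two observations show why arguments about automorphisms of the Turing degrees do not transfer directly.

\begin{obs}\label{o1}
A reduction $W$ from $A$ to $B$ determines $A$ only on the domain of $W(B)$. Every total extension of $W(B)$ is reducible to $B$ by the same operator, and these extensions can have continuum many degrees (see Proposition \ref{cont}). Moreover, no particular bit of a set need appear in a description of it. Thus we can neither count the predecessors of a degree nor read a chosen bit of an oracle.
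\end{obs}

\begin{obs}\label{o2}
A generic degree is not determined by the embedded Turing degrees above it (compare \cite{DI}). Let $I_k=[2^k-1,2^{k+1}-1)$ and let $B=\bigcup_{k\in X}I_k$. Each description of $B$ gives all but finitely many bits of $X$, so $\bb\le\rr(Y)$ if and only if $X\le_T Y$. A reduction from $\mathcal R(X)$ to $B$, however, would compute $X(k)$ from the later bits of $X$, uniformly in $k$. This is impossible if $X$ is $1$-generic.
\end{obs}

Our main result is that the identity is the only automorphism of the generic degrees which is induced by a Borel function, and that under AD, or in Solovay's model, it is the only automorphism (Theorem \ref{main} and Corollaries \ref{borel} and \ref{ad}). The proof rests on two structural theorems. The first is that the ideal generated by the density-$1$ degrees is definable in the partial order without parameters (Theorem \ref{def}). The second is that, in spite of Observation \ref{o2}, an automorphism is determined by its action on the embedded Turing degrees (Theorem \ref{base}).

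We then consider an arbitrary automorphism $\pi$, with no definability hypothesis. We prove that for every $X$ there is a density-$1$ degree $\nn$ with $\pi(\rr(X))\vee\nn=\rr(X)\vee\nn$ (Theorem \ref{arb}). We do not prove full rigidity in ZFC, and we close by describing what remains.

\section{Reducibility modulo density $1$}

The intervals $I_k$ partition $\omega$. Put $L_m=\bigcup_{k<m}I_k$ and $\rho_k(A)=|A\cap I_k|/2^k$. Then $A$ is null if and only if $\rho_k(A)\to0$. We write $B+C$ for the symmetric difference, $B\sim C$ if $B+C$ is null, and $[B]$ for the $\sim$-class of $B$. The set of extensions of a string $\tau$ is $N_\tau$, and $\HYP(Y)$ is the class of sets hyperarithmetic in $Y$.

Operators may have several inputs. A description of $\mathcal R(Y)$ is uniformly as good as the oracle $Y$, and a description of $\omega\setminus Q$ is uniformly as good as an enumeration of a set of density $1$ disjoint from $Q$. Thus $\bb\le\cc\vee\nn(Q)$ if and only if there is an operator $W$ such that $W(\Psi,A)$ is a description of $B$ whenever $\Psi$ is a description of $C$ and $A$ is a set of density $1$ disjoint from $Q$. A procedure which succeeds on every enumeration of its inputs gives an operator, by taking the union of its outputs over all finite initial enumerations. We apply $\rr$ to functions by coding their graphs.

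\begin{lem}\label{elim}
If $\dd\le\bb\vee\rr(G)$ for nonmeager many $G\in2^\omega$, then $\dd\le\bb$.
\end{lem}

\begin{proof}
One operator $W$ works for a set of $G$ which is dense in some $N_\tau$. Then $\Psi\mapsto\bigcup_{\gamma\supseteq\tau}W(\Psi,\gamma)$ is the required reduction.
\end{proof}

\begin{defn}
Write $\bb\le^*\cc$ if $\bb\le\cc\vee\nn(Q)$ for some null $Q$. Let $\NN=\{\bb:\bb\le^*\mathbf 0\}$.
\end{defn}

Since $\nn(Q)\vee\nn(Q')=\nn(Q\cup Q')$, the relation $\le^*$ is transitive and $\NN$ is the ideal generated by the density-$1$ degrees. If $B\sim C$ then $\bb\le\cc\vee\nn(B+C)$. Countably many null sets $Q_j$ are all almost contained in one null set $Q$, and then $\nn(Q_j)\le\nn(Q)$ for all $j$.

Igusa \cite{Igusa} proved that $\rr(X)\in\NN$ if and only if $X$ is hyperarithmetic. The next three lemmas extend his theorem. Besides the basic theory of $\Pi^1_1$ sets \cite{Mos} and of Baire category \cite{Kec}, we use the following facts.
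\begin{itemize}
\item The quantifier $\exists H\in\HYP(Y)$ preserves $\Pi^1_1$ (Kleene).
\item If $P$ is $\Pi^1_1(Y)$ and $\forall k\,\exists H\in\HYP(Y)\,P(k,H)$, then there is a sequence of witnesses in $\HYP(Y)$ (Kreisel).
\item The quantifier ``for comeager many $X\in N_\tau$'' preserves $\Sigma^1_1(Y)$ (Kechris \cite{K73}).
\item The \emph{Gandy--Harrington topology} relative to $Y$, generated by the $\Sigma^1_1(Y)$ sets, is a Baire topology in which analytic sets have the Baire property (see \cite{Gao}).
\end{itemize}

\begin{lem}\label{compact}
Let $P$ be a $\Pi^1_1(Z)$ relation. Suppose that for all $C'\sim C$, $n\in\omega$ and $i<2$, we have $P(C',n,i)$ if and only if $X(n)=i$. Then $\rr(X)\le^*\cc\vee\rr(Z)$.
\end{lem}

\begin{proof}
Choose trees $T(C',n,i)$ on $\omega$, well founded exactly when $P(C',n,i)$ holds, whose nodes of length $\ell$ are computed from $Z$ and $C'\res\ell$. For each $n$ choose a path $j\mapsto f(\langle n,j\rangle)$ through $T(C,n,1-X(n))$. Let $Q$ consist of the first $f(j)$ elements of $R_j$, for every $j$. Then $Q$ is null. From an enumeration of a set of density $1$ disjoint from $Q$ we compute a function $h\ge f$, by letting $h(j)$ be the first element of $R_j$ to appear.

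Given a description $\Psi$ of $C$, output $X(n)=i$ upon finding a finite $\sigma\subseteq\Psi$ and an $\ell$ such that, for every $C'\supseteq\sigma$, the tree $T(C',n,i)$ has no node of length $\ell$ bounded by $j\mapsto h(\langle n,j\rangle)$. The path through $T(C,n,1-X(n))$ prevents a wrong output. Every total $C'\supseteq\Psi$ satisfies $C'\sim C$, so $T(C',n,X(n))$ is well founded. By compactness the search succeeds for $i=X(n)$.
\end{proof}

\begin{lem}\label{pi11}
The relation $\rr(X)\le^*\deg C$ is $\Pi^1_1$ in $X$ and $C$, and it implies $X\in\HYP(C)$.
\end{lem}

\begin{proof}
Let $P_W(C',n,i)$ say that $(n,i)\in W(C'\res A,A)$ for every set $A$ of density $1$. This is $\Pi^1_1$. Suppose that $W$ computes $X$ from descriptions of $C$ and sets of density $1$ disjoint from $Q$, and let $C'\sim C$. Whenever $A$ has density $1$ and misses $Q\cup(C+C')$, we have $W(C'\res A,A)=X$. Every set of density $1$ contains such an $A$, so $P_W(C',n,i)$ holds if and only if $X(n)=i$. In particular $X\in\HYP(C)$.

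By the reduction theorem there are $\Pi^1_1$ relations $P'_W\subseteq P_W$, uniformly in $W$, such that $P'_W(C',n,i)$ holds for exactly one $i$ whenever $P_W(C',n,i)$ holds for some $i$. By the first paragraph and Lemma \ref{compact},
\[ \rr(X)\le^*\deg C\iff \exists W\ \forall C'\sim C\ \forall n\ P'_W(C',n,X(n)).\qedhere \]
\end{proof}

For an operator $W$ and a set $Y$, let
\[ H_W(Y)=\{B': W(Y,A)\subseteq B'\text{ for some set $A$ of density $1$}\}. \]
This set is $\Sigma^1_1(Y)$, uniformly in $Y$. If $W$ witnesses $\bb\le\rr(Y)\vee\nn(Q)$, then
\begin{equation}\label{HW}
\emptyset\ne H_W(Y)\subseteq[B].
\end{equation}
Indeed $B\in H_W(Y)$, and if $W(Y,A)\subseteq B'$ then $W(Y,A\setminus Q)$ is a description of both $B$ and $B'$.

\begin{lem}\label{hyp}
The following are equivalent:
\begin{enumerate}
\item $\bb\le^*\rr(Y)$.
\item $[B]$ contains a nonempty $\Sigma^1_1(Y)$ set.
\item $[B]$ is nonmeager in the Gandy--Harrington topology relative to $Y$.
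\item $B\sim H$ for some $H\in\HYP(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{HW}, (1) implies (2), and clearly (2) implies (3). If (4) holds, then $\bb\le^*\deg H\le\rr(H)\le^*\rr(Y)$, the last step by Lemma \ref{compact}.

Assume (3), so that $[B]$ is comeager in a nonempty $\Sigma^1_1(Y)$ set $\mathcal A$. Put $d(X,X')=\limsup_k\rho_k(X+X')$ and fix $j$. The closed sets
\[ \{X:\rho_k(X+B)\le2^{-j}\text{ for all }k\ge m\},\qquad m\in\omega, \]
cover $[B]$, so one of them contains a nonempty $\Sigma^1_1(Y)$ set $\mathcal A'$. For each $k\ge m$ there is then a subset of $I_k$ within $2^{-j}$ on $I_k$ of every member of $\mathcal A'$, and this is a $\Pi^1_1(Y)$ property. Kreisel's theorem gives $H\in\HYP(Y)$ with $d(H,B)\le2^{1-j}$. The $\Sigma^1_1(Y)$ set $\{X\in\mathcal A:d(H,X)>2^{1-j}\}$ misses $[B]$, so it is empty.

Its emptiness is a $\Pi^1_1(Y)$ property of $H$ and $j$. Hence there is a sequence $(H_j)$ in $\HYP(Y)$ with $d(H_j,B)\le2^{1-j}$ for all $j$. Arithmetically in this sequence, choose $m_0<m_1<\cdots$ such that $\rho_k(H_i+H_j)\le2^{3-i}$ whenever $i\le j$ and $k\ge m_j$. Let $H$ agree with $H_j$ on $I_k$ for $m_j\le k<m_{j+1}$. Then $d(H,H_i)\le2^{3-i}$ for all $i$, so $H\sim B$.
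\end{proof}

\begin{lem}\label{omit}
Suppose that $\bb\not\le^*\rr(Y)$. Then $\{X:\bb\le^*\rr(Y\oplus X)\}$ is meager both in the usual topology and in the Gandy--Harrington topology relative to $Y$.
\end{lem}

\begin{proof}
By \eqref{HW} it suffices to show, for each $W$, that
\[ E=\{X:\emptyset\ne H_W(Y\oplus X)\subseteq[B]\} \]
is meager. It is a difference of analytic sets, so it has the Baire property in both topologies.

Suppose that $E$ is comeager in $N_\tau$. Consider the set of $C$ such that $H_W(Y\oplus X)$ meets $[C]$ for comeager many $X\in N_\tau$. This set is $\Sigma^1_1(Y)$ and equals $[B]$, contrary to Lemma \ref{hyp}.

Suppose that $E$ is Gandy--Harrington comeager in a nonempty $\Sigma^1_1(Y)$ set $\mathcal A$. Then $\{(X,B'):X\in\mathcal A,\ B'\in H_W(Y\oplus X)\}$ is nonempty and open in the Gandy--Harrington topology on pairs. Both projections are continuous and open, so preimages of meager sets are meager. Since $[B]$ is meager by Lemma \ref{hyp}, our set contains a pair with $X\in E$ and $B'\notin[B]$. This contradicts the definition of $E$.
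\end{proof}

\section{Defining the density-$1$ ideal}

Igusa \cite{Igusa} showed that a density-$1$ degree splits over any smaller one. We shall see that a strong form of splitting characterizes $\NN$.

\begin{defn}
A degree $\bb$ is \emph{divisible} if for all degrees $\bs\not\le\bt$ there are $\bu,\bv$ such that
\[ \bu\vee\bv=\bb,\qquad \bs\not\le\bt\vee\bu,\qquad \bs\not\le\bt\vee\bv. \]
\end{defn}

\begin{lem}\label{split}
If $Q$ is null and $\bs\not\le\bt$, then $\bs\not\le\bt\vee\nn(Q')$ for comeager many $Q'\subseteq Q$. Hence $\nn(Q)$ is divisible.
\end{lem}

\begin{proof}
Otherwise one operator $W$ witnesses $\bs\le\bt\vee\nn(Q')$ for a family of $Q'$ which is dense in a basic open set $\{Q'\subseteq Q:Q'\cap L_m=F\}$. Consider the operator $\Psi\mapsto W(\Psi,\omega\setminus F)$. Its output contains $W(\Psi,\omega\setminus Q')$ for any $Q'$ in the family, and so has domain of density $1$. Each of its computations uses a finite subset of $\omega\setminus F$, which is missed by some $Q'$ in the family, and so is correct. Thus $\bs\le\bt$, a contradiction.

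For the last assertion, choose $Q'$ so that both $Q'$ and $Q\setminus Q'$ lie in the comeager set.
\end{proof}

The converse needs a join theorem in the style of Posner and Robinson \cite{PR}. The division into cases in the proof is modeled on Kumabe--Slaman forcing \cite{SS}.

\begin{lem}\label{join}
Let $\bb_0,\bb_1,\dots$ be degrees outside $\NN$, and let $Q$ be null. There are functions $S$ and $T$ such that $\rr(S)\le\bb_j\vee\rr(T)$ for all $j$, and $\rr(S)\not\le\nn(Q)\vee\rr(T)$.
\end{lem}

\begin{proof}
An \emph{entry} is a quadruple $(\nu,j,i,e)$ with $\nu\in\omega^{<\omega}$, $j<|\nu|$, $i\in\omega$ and $e<2$. It is \emph{true} if $B_j(i)=e$. We build $S\in\omega^\omega$ and a sequence $T$ of entries such that the following hold for all $n\ge j$.
\begin{itemize}
\item[(a)] If $((S\res n)\cat v,j,i,e)$ is a true entry of $T$, then $v=S(n)$.
\item[(b)] For each description $\Psi$ of $B_j$, $T$ has an entry $(S\res(n+1),j,i,e)$ with $\Psi(i)=e$.
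\end{itemize}
Then $S$ can be computed by recursion from $T$, the finite string $S\res j$, and any description of $B_j$. So $\rr(S)\le\bb_j\vee\rr(T)$.

At the start of stage $n$ we have $\sigma=S\res n$ and a finite part $\tau$ of $T$, in which no entry has first coordinate properly extending $\sigma$. We also have sets $X^m_j\not\sim B_j$ for $j\le m<n$. Their join $Y$ satisfies $\bb_j\not\le^*\rr(Y)$ for all $j\in\omega$. For $m<n$, an entry $((S\res m)\cat v,j,i,e)$ is \emph{allowed} if and only if $v=S(m)$ and $e\ne X^m_j(i)$. All entries not of this form are allowed. We only ever add entries which are allowed at the time.

Let $V$ be the $n$th operator. Say that an extension $\tau'$ of $\tau$ \emph{respects} $(X_0,\dots,X_n)$ if it adds only allowed entries, and each of its entries of the form $(\sigma\cat v,j,i,e)$ has $e\ne X_j(i)$.

\smallskip
{\bf Case 1.} Some $\tau'$ respecting $(B_0,\dots,B_n)$ has $(n,v)\in V(\omega\setminus Q,\tau')$ for some $v$. Replace $\tau$ by $\tau'$. Choose $S(n)\ne v$ so that no entry of $\tau'$ has first coordinate extending or equal to $\sigma\cat S(n)$. Put $X^n_j=\emptyset$ for $j\le n$, noting that $B_j\not\sim\emptyset$ because $\bb_j\notin\NN$. We have ensured that $V(\omega\setminus Q,T)\ne S$.

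{\bf Case 2.} Otherwise. Let $\mathcal A$ be the set of tuples $\bar X=(X_0,\dots,X_n)$ for which there is a set $A$ of density $1$ such that $V(A,\tau')$ contains no pair $(n,v)$ for any $\tau'$ respecting $\bar X$. Then $\mathcal A$ is $\Sigma^1_1(Y)$ and contains $(B_0,\dots,B_n)$. By Lemma \ref{omit} there is $\bar X\in\mathcal A$ with $\bb_j\not\le^*\rr(Y\oplus\bar X)$ for all $j$. In particular $X_j\not\sim B_j$ for $j\le n$. Put $X^n_j=X_j$ and $S(n)=0$. Every later initial segment of $T$ respects $\bar X$. So if $A$ witnesses $\bar X\in\mathcal A$, then $V(A\setminus Q,T)$ is undefined at $n$.

\smallskip
At the end of the stage, update the notion of an allowed entry. Then add finitely many allowed entries whose first coordinates are initial segments of $S\res(n+1)$, in such a way that every allowed entry whose first coordinate is an initial segment of $S$ is eventually added.

Condition (a) holds because the entries $(\sigma\cat v,j,i,e)$ added in Case 1 are false, while those added later have $v=S(n)$. Condition (b) holds because $X^n_j\not\sim B_j$, so that every description of $B_j$ disagrees somewhere with $X^n_j$. Finally, stage $n$ ensures that the $n$th operator does not witness $\rr(S)\le\nn(Q)\vee\rr(T)$.
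\end{proof}

\begin{thm}\label{def}
A generic degree is in $\NN$ if and only if it lies below a divisible degree. Hence $\NN$ and $\le^*$ are first-order definable without parameters, and every automorphism preserves them.
\end{thm}

\begin{proof}
By Lemma \ref{split} it suffices to show that a degree $\bb\notin\NN$ is not divisible. List the operators $W_j$ such that $W_j(B)$ is a description of some set $B_j$ with $\bb_j\notin\NN$. Choose a null set $Q$ which almost contains the complement of $\dom W_j(B)$ for every $j$. Take $S,T$ from Lemma \ref{join}, and put $\bs=\rr(S)$ and $\bt=\nn(Q)\vee\rr(T)$, so that $\bs\not\le\bt$.

Suppose that $\bu\vee\bv=\bb$. One of the two degrees, say $\bu=\deg U$, is outside $\NN$. A reduction from $U$ to $B$ is one of the $W_j$, and then $U+B_j$ is almost contained in $Q$. Hence $\bb_j\le\bu\vee\nn(Q)$, and so $\bs\le\bt\vee\bu$.
\end{proof}

\section{The Turing degrees as an automorphism base}

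Let $\pi$ be an automorphism with $\pi(\rr(Y))\le\rr(Y)$ for all $Y$. Then each oracle which computes a description of a set in $\bb$ computes a description of a set in $\pi(\bb)$. We must make this uniform. The idea is that every null set is the sum of two null sets which are generic in the sense of category, and that for generic null sets a single operator suffices.

The null sets form a Polish group $\mathcal Z$ under $+$, with metric $\sup_k\rho_k(Q+Q')$. A base for the topology consists of the sets
\[ O(F,m,\epsilon)=\{Q\in\mathcal Z:Q\cap L_m=F\text{ and }\rho_k(Q)<\epsilon\text{ for all }k\ge m\}, \]
where $F\subseteq L_m$ and $\epsilon>0$ is rational. Let $G|Q\in\{0,1,*\}^\omega$ be obtained from $G$ by writing $*$ at the positions in $Q$. Call a description $\Psi$ \emph{$(m,\epsilon)$-good} if $\rho_k(\omega\setminus\dom\Psi)<\epsilon$ for all $k\ge m$.

\begin{lem}\label{good}
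Suppose that $\pi(\rr(Y))\le\rr(Y)$ for all $Y$, and let $B^*\in\pi(\deg B)$. There are an operator $W$, a number $m$ and a rational $\epsilon>2^{-m}$ such that $W(B)\subseteq B^*$, and $W(\Psi)$ has domain of density $1$ for every $(m,\epsilon)$-good description $\Psi$ of $B$.
\end{lem}

\begin{proof}
For $G\in2^\omega$ put $G_0=G$ and $G_1=G+B$, and take $G_i^*\in\pi(\deg G_i)$. Since $\bb\le\deg G_0\vee\deg G_1$, some operator $U$ maps each pair of descriptions of $G_0^*$ and $G_1^*$ to a description of $B^*$. For $Q\in\mathcal Z$ we have
\[ \deg G_i^*\le\pi(\rr(G_i|Q))\le\rr(G_i|Q). \]
By the Baire category theorem there are operators $V_i$ and open sets $O_i=O(F_i,m,2\epsilon)$ such that $V_i(G_i|Q)$ is a description of $G_i^*$ for comeager many $Q\in O_i$. Call these $Q$ \emph{suitable} for $G_i$.

There are countably many choices of $U,V_0,V_1,O_0,O_1$. So one choice works for a set $\mathcal S$ of $G$ which is dense in some $N_\tau$. By extending $\tau$ and increasing $m$, we may assume that $\dom\tau=L_m$ and $2^{-m}<\epsilon$.

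On input $\Psi$, let $W$ enumerate $U(V_0(\alpha_0),V_1(\alpha_1))$ for all $n\ge m$ and all strings $\alpha_0,\alpha_1\in\{0,1,*\}^{L_n}$ such that:
\begin{enumerate}
\item $\alpha_0$ extends $\tau|F_0$, and $\alpha_1$ extends $(\tau+B\res L_m)|F_1$;
\item each $\alpha_i$ has fewer than $2\epsilon2^k$ stars in $I_k$, for $m\le k<n$;
\item if $j\in L_n\setminus L_m$ and neither $\alpha_0(j)$ nor $\alpha_1(j)$ is $*$, then $\Psi(j)$ is defined and equals $\alpha_0(j)+\alpha_1(j)$ modulo $2$.
\end{enumerate}

We first check that $W(B)\subseteq B^*$. Let $\alpha_0,\alpha_1$ satisfy the conditions for $\Psi=B$. By (1) and (3), and the density of $\mathcal S$, there is $G\in\mathcal S$ such that $G_i$ agrees with $\alpha_i$ away from the stars, for both $i$. By (1) and (2) there are suitable $Q_i\in O_i$ with $\alpha_i\subseteq G_i|Q_i$. Hence $U(V_0(\alpha_0),V_1(\alpha_1))\subseteq B^*$.

Now let $\Psi$ be an $(m,\epsilon)$-good description of $B$, and put $P=\omega\setminus(L_m\cup\dom\Psi)$. Fix $G\in\mathcal S\cap N_\tau$. Translation by $P+F_0+F_1$ is a homeomorphism of $\mathcal Z$ which maps $O(F_0,m,\epsilon)$ into $O_1$. So there is $Q_0\in O_0$, suitable for $G_0$, such that $Q_1=Q_0+P+F_0+F_1$ is suitable for $G_1$. Since $P\subseteq Q_0\cup Q_1$, the initial segments of $G_0|Q_0$ and $G_1|Q_1$ satisfy (1)--(3). Thus $W(\Psi)$ contains $U(V_0(G_0|Q_0),V_1(G_1|Q_1))$, which is a description of $B^*$.
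\end{proof}

It remains to deal with descriptions which omit a long initial segment.

\begin{thm}\label{base}
Let $\pi$ be an automorphism of the generic degrees. If $\pi(\rr(Y))\le\rr(Y)$ for all $Y$, then $\pi(\bb)\le\bb$ for all $\bb$. If $\pi$ fixes every embedded Turing degree, then $\pi$ is the identity.
\end{thm}

\begin{proof}
We first show that $\pi(\deg B)\le\deg B$ for comeager many $B$. If not, then the conclusion of Lemma \ref{good} holds with the same $W,m,\epsilon$ for a nonmeager set $\mathcal E$ of counterexamples. Let $\mathcal P$ be the set of $B$ such that $W(B)$ is a partial function and $W(\Psi)$ has domain of density $1$ for every $(m,\epsilon)$-good description $\Psi$ of $B$. This set is coanalytic and contains $\mathcal E$. So there is a string $\tau$, with $\dom\tau\supseteq L_m$, such that $\mathcal P$ is comeager in $N_\tau$ and $\mathcal E$ is nonmeager in $N_\tau$. Choose $B\in\mathcal E\cap N_\tau$ all of whose finite variants in $N_\tau$ belong to $\mathcal P$.

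If two of these variants $B',B''$ differ at just one point, then their common part is an $(m,\epsilon)$-good description of each, since $2^{-m}<\epsilon$. Hence $W(B')$ and $W(B'')$ agree on a set of density $1$. By transitivity, the same is true for any two of the variants.

On input a description $\Psi$ of $B$, enumerate, for each $n$ with $L_n\supseteq\dom\tau$, the set
\[ \bigcap_{\eta}W\bigl(\eta\cup\Psi\res(\omega\setminus L_n)\bigr), \]
where $\eta$ ranges over the extensions of $\tau$ in $2^{L_n}$. The term $\eta=B\res L_n$ shows that the output is contained in $B^*$. For large $n$, each of the finitely many inputs is an $(m,\epsilon)$-good description of a variant of $B$, so the intersection has domain of density $1$. Thus $B^*\le_g B$, contradicting $B\in\mathcal E$.

Now let $B$ be arbitrary. For comeager many $G$,
\[ \pi(\bb)\le\pi(\deg G)\vee\pi(\deg(G+B))\le\deg G\vee\deg(G+B)\le\bb\vee\rr(G). \]
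So $\pi(\bb)\le\bb$ by Lemma \ref{elim}. For the last assertion, apply this to both $\pi$ and $\pi^{-1}$.
\end{proof}

The theorem of \cite{OAI} that the Turing degrees have no nontrivial order automorphism gives the following corollary. It is our only use of that theorem.

\begin{cor}\label{setwise}
An automorphism of the generic degrees which maps the set of embedded Turing degrees onto itself is the identity.
\end{cor}

\section{Borel automorphisms}

\begin{defn}
An automorphism $\pi$ is \emph{Borel} if there is a Borel function $\Phi:2^\omega\to2^\omega$ with $\Phi(B)\in\pi(\deg B)$ for all $B$. It is \emph{measurable on the Turing degrees} if there is a Baire measurable function $F$ with $F(X)\in\pi(\rr(X))$ for comeager many $X$.
\end{defn}

The outline of the next proof comes from \cite{OAI}; see also \cite{KH}. One uses category to fix reductions for a group operation, iterates them, and then removes the generic parameters. Those proofs finish by reading a bit of a value of $F$, which we cannot do. We use instead the fact that two descriptions of one set never conflict, while descriptions of sets $B\not\sim C$ always do. This lets us solve the word problem of a suitable group of permutations.

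\begin{lem}\label{iter}
If $\pi$ is measurable on the Turing degrees, then $\rr(T)\le\pi(\rr(T))$ for every set $T$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the Polish group of permutations of $\omega$. Back-and-forth coding is a computable homeomorphism of $\Gamma$ with $\omega^\omega$, and hence with the comeager set of infinite subsets of $\omega$. So we may regard $F$ as a function on $\Gamma$.

Since $\pi$ preserves joins, for comeager many $(p,x)\in\Gamma^2$ there are operators $U,U'$ as follows. The operator $U$ maps descriptions of $F(p)$ and $F(x)$ to a description of $F(px)$, and $U'$ maps descriptions of $F(p)$ and $F(px)$ to a description of $F(x)$. For fixed $U,U'$ this is a coanalytic property of the three values of $F$, so it defines a set of pairs with the Baire property. Hence we can fix $U,U'$ which work for comeager many pairs in a basic open set $p_0H\times Hx_0$, where $H$ is the pointwise stabilizer of a finite set. Call these pairs \emph{regular}.

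Computably identify the complement of that finite set with $(\mathbb Z\cup\{*\})\times\omega$, and call the sets $\{z\}\times\omega$ \emph{columns}. Given $w\in\Gamma$, define $a,b,c\in H$ as follows. The permutation $a$ shifts column $z$ to column $z+1$ for $z\in\mathbb Z$, and fixes column $*$. The permutation $b$ exchanges columns $0$ and $*$. The permutation $c$ acts as $w$ on column $2n+T(n)$ for each $n\in\omega$, and trivially on the other columns. For $z\in\omega$ put
\[ c_z=a^{-z}ca^z,\qquad \gamma_z=c_z\,b\,c_z^{-1}\,b. \]
If $z=2n+i$ with $i\ne T(n)$, then $\gamma_z=1$. If $z=2n+T(n)$, then $\gamma_z$ acts as $w$ on column $0$.

For any two words $g,\gamma$ in $a,b,c$, the map $(w,p,x)\mapsto(w,pg,\gamma x)$ is a homeomorphism of $\Gamma\times p_0H\times Hx_0$. So for comeager many triples in this space, all the pairs $(pg,\gamma x)$ are regular. Also $w\notin\HYP(x)$ for comeager many triples. Fix a triple with both properties.

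Suppose that we are given descriptions of $F(x)$ and of $F(pg)$ for each $g\in\{1,a^{\pm1},b,c^{\pm1}\}$. From a description of $F(\gamma x)$, the operator $U$ gives a description of $F(pg\gamma x)$, and then $U'$ gives a description of $F(g\gamma x)$. Iterating, we enumerate a description $\Psi_z$ of $F(\gamma_zx)$, uniformly in $z$.

If $\gamma_z=1$, then $\Psi_z$ never conflicts with the given description of $F(x)$. Suppose that $z=2n+T(n)$. If $F(\gamma_zx)\sim F(x)$, then $\rr(\gamma_zx)\le^*\rr(x)$ by Theorem \ref{def}, so $\gamma_zx\in\HYP(x)$ by Lemma \ref{pi11}. Then $w\in\HYP(x)$, which is false. Hence $F(\gamma_zx)\not\sim F(x)$, and a conflict appears. We can therefore compute $T(n)$ by waiting for a conflict in $\Psi_{2n}$ or $\Psi_{2n+1}$.

The finitely many permutations $x$ and $pg$ are computable from $T\oplus w\oplus p\oplus x$. So $\rr(T)\le\pi(\rr(T\oplus w\oplus p\oplus x))$, that is,
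\[ \pi^{-1}(\rr(T))\le\rr(T)\vee\rr(w\oplus p\oplus x). \]
This holds for nonmeager many triples, and Lemma \ref{elim} gives $\pi^{-1}(\rr(T))\le\rr(T)$.
\end{proof}

\begin{thm}\label{main}
If $\pi$ is an automorphism of the generic degrees and both $\pi$ and $\pi^{-1}$ are measurable on the Turing degrees, then $\pi$ is the identity.
\end{thm}

\begin{proof}
By Lemma \ref{iter} for $\pi$ and $\pi^{-1}$, every embedded Turing degree is fixed. Apply Theorem \ref{base}.
\end{proof}

\begin{cor}\label{borel}
The generic degrees have no nontrivial Borel automorphism.
\end{cor}

\begin{proof}
Let $\Phi$ be a Borel function inducing $\pi$. The function $\Phi\circ\mathcal R$ shows that $\pi$ is measurable on the Turing degrees, so we need only consider $\pi^{-1}$.

For operators $V,W$, let $D_{V,W}$ be the set of $X$ such that $V(X)$ is a partial function with domain of density $1$, and $W(\Psi)\supseteq X$ for every $\Psi\subseteq V(X)$ with domain of density $1$. This set is coanalytic. Let $E_{V,W}$ be the Borel set of pairs $(X,B)$ with $V(X)\subseteq\Phi(B)$ and $W(\Phi(B))\subseteq X$. All these inclusions are between graphs. Every description of $\Phi(B)$ meets a description $V(X)$ of $\Phi(B)$ in another description. It follows that $B\in\pi^{-1}(\rr(X))$ if and only if there are $V,W$ with $X\in D_{V,W}$ and $(X,B)\in E_{V,W}$.

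For each $X$, take the first pair $(V,W)$ which works for some $B$, and choose $B$ by a Jankov--von Neumann uniformization of $E_{V,W}$. The resulting function is Baire measurable.
\end{proof}

\begin{cor}\label{ad}
The generic degrees are rigid in $\mathrm{ZF}+\mathrm{DC}+\mathrm{AD}$, and in Solovay's model of $\mathrm{ZF}+\mathrm{DC}$.
\end{cor}

\begin{proof}
In both settings, every relation on $2^\omega$ with full domain is uniformized on a comeager set by a continuous function (see \cite{Sol} and \cite{KH}). So every automorphism is measurable on the Turing degrees. The preceding proofs need only DC. In particular, Section 4 needs no simultaneous choice of representatives: one takes the set of all $G$, or all $B$, for which the given finite data work for \emph{some} representatives.
\end{proof}

\section{Arbitrary automorphisms}

We return to ZFC, and fix any automorphism $\pi$. By Theorem \ref{def}, both $\pi$ and $\pi^{-1}$ preserve $\le^*$. We first bound $\pi$ with the help of a parameter, and then remove the parameter.

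\begin{lem}\label{param}
There is a set $Z$ such that, for all $X$,
\[ \pi(\rr(X))\le^*\rr(X\oplus Z)\qquad\text{and}\qquad\pi^{-1}(\rr(X))\le^*\rr(X\oplus Z). \]
\end{lem}

\begin{proof}
By symmetry it suffices to obtain the second inequality. Let $K_0$ be a set which is not hyperarithmetic. Every degree lies below an embedded Turing degree, so we may choose $K,K_1$ with $\pi(\rr(K_0))\le\rr(K)\le\pi(\rr(K_1))$. Given a family $G=(G_n^i)_{n\in\omega,\,i<2}$ of sets, put
\[ U_X=\bigoplus_nG_n^{X(n)},\qquad P_n^i=G_n^i+K_1. \]
If $X(n)=i$, then $K_1\le_TU_X\oplus P_n^i$. If $X(n)\ne i$, then $G\mapsto U_X\oplus P_n^i$ is continuous and open, so by Lemma \ref{omit} we have $\rr(K_0)\not\le^*\rr(U_X\oplus P_n^i)$ for comeager many $G$. By Lemma \ref{pi11} and the Kuratowski--Ulam theorem, we can fix $G$ so that this holds for comeager many $X$ and all $n,i$ with $X(n)\ne i$.

For such an $X$, take $C\in\pi(\rr(U_X))$ and $C_n^i\in\pi(\rr(P_n^i))$. Then for all $C'\sim C$,
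\[ X(n)=i\iff\rr(K)\le^*\deg(C'\oplus C_n^i). \]
By Lemma \ref{pi11} the right side is $\Pi^1_1(Z_0)$, where $Z_0$ is the join of $K$ and the sets $C_n^i$. So Lemma \ref{compact} gives $\rr(X)\le^*\pi(\rr(U_X))\vee\rr(Z_0)$. If $Z$ computes $G$ and a member of $\pi^{-1}(\rr(Z_0))$, then $\pi^{-1}(\rr(X))\le^*\rr(X\oplus Z)$.

This holds for comeager many $X$. Let $Z$ also compute a sequence of dense open sets witnessing this. For arbitrary $X$, the set $X\oplus Z$ then computes an $X_0$ such that both $X_0$ and $X_0+X$ are in the comeager set. The inequality for $X$ follows by taking joins.
\end{proof}

\begin{lem}\label{meet}
Fix $Y$. For comeager many $(X_0,X_1,X_2)$, every degree which is $\le^*$ both $\rr(Y\oplus X_0\oplus X_1)$ and $\rr(Y\oplus X_0\oplus X_2)$ is $\le^*\rr(Y\oplus X_0)$. The same holds with $X_0$ deleted.
\end{lem}

\begin{proof}
By Lemma \ref{hyp} we need only consider the degrees of the countably many sets in $\HYP(Y\oplus X_0\oplus X_1)$. So for fixed $X_0,X_1$, Lemma \ref{omit} gives the assertion for comeager many $X_2$. By Lemma \ref{hyp} again, the assertion is built from $\Pi^1_1$ relations by Boolean operations and number quantifiers, so the Kuratowski--Ulam theorem applies.
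\end{proof}

We now generate a sequence of degrees from finitely many generic parameters, as Slaman and Woodin \cite{SW} do in their proof that the hyperdegrees are rigid.

\begin{thm}\label{arb}
For every automorphism $\pi$ of the generic degrees and every set $T$, there is a density-$1$ degree $\nn$ such that $\pi(\rr(T))\vee\nn=\rr(T)\vee\nn$.
\end{thm}

\begin{proof}
It suffices to prove $\rr(T)\le^*\pi(\rr(T))$, since this also applies to $\pi^{-1}$. Take $Z$ from Lemma \ref{param}, and put $Y=T\oplus Z$. Let $K,G_0,G_1,\dots$ be sufficiently generic, in the sense that they satisfy the countably many comeager conditions used below. For $i<2$ put
\[ O_i=\bigoplus_kG_{2k+i},\qquad E_i=\bigoplus_k(G_{2k+i}+G_{2k+i+1}),\qquad P=\bigoplus_k(G_k+K). \]
Let $U_i$ be the set whose $n$th column is $G_n$ if $T(n)=i$, and is empty otherwise. Subscripts of $O$ and $E$ are read modulo $2$. For each of these sets $X$, choose $X^*\in\pi(\rr(X))$. Let $C$ be the join of the nine sets $G_0^*$, $O_i^*$, $E_i^*$, $U_i^*$, $P^*$, $K^*$.

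Write $D\preceq B$ if every $B'\sim B$ has some $D'\in\HYP(B')$ with $D'\sim D$. This relation is $\Pi^1_1$, and it is invariant under $\sim$ in both arguments. By Lemma \ref{hyp}, it is implied by $\dd\le^*\bb$. By the same lemma, if $D\preceq B$ and $\bb\le^*\rr(X)$, then $\dd\le^*\rr(X)$.

Let $\varphi(C,n,i)$ say that there are $D_0,\dots,D_n\in\HYP(C)$ such that:
\begin{enumerate}
\item $D_0\sim G_0^*$;
\item $D_{m+1}\preceq D_m\oplus E_m^*$ and $D_{m+1}\preceq O_{m+1}^*$ for all $m<n$;
\item $D_n\preceq U_i^*$ and $K^*\preceq D_n\oplus P^*$.
\end{enumerate}
Here the starred sets are read as components of the first argument of $\varphi$, so $\varphi$ is $\Pi^1_1$. We claim that if $C'\sim C$, then $\varphi(C',n,i)$ holds if and only if $T(n)=i$. By invariance, conditions (1)--(3) have the same meaning for $C'$ as for $C$.

Suppose that $T(n)=i$. Since $G_m\le_TO_m$, we have $\deg G_m^*\le\cc\le^*\rr(C')$. So there are $D_m\in\HYP(C')$ with $D_m\sim G_m^*$. These satisfy (1)--(3), because of the corresponding Turing reductions between the unstarred sets.

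Conversely, suppose that $D_0,\dots,D_n$ satisfy (1)--(3). We show by induction that $\dd_m\le^*\rr(Y\oplus G_m)$. For $m=0$ this is Lemma \ref{param}. Given the case $m$, condition (2) and Lemma \ref{param} yield
\[ \dd_{m+1}\le^*\rr(Y\oplus G_m\oplus E_m)\qquad\text{and}\qquad\dd_{m+1}\le^*\rr(Y\oplus O_{m+1}). \]
Now $G_m\oplus E_m\equiv_TG_{m+1}\oplus E_m$ and $O_{m+1}\equiv_TG_{m+1}\oplus O'$, where $O'$ consists of the other columns of $O_{m+1}$. The map $(G_k)_k\mapsto(G_{m+1},E_m,O')$ is a homeomorphism, so Lemma \ref{meet} completes the induction.

If $T(n)\ne i$, then (3) gives $\dd_n\le^*\rr(Y\oplus\bigoplus_{k\ne n}G_k)$. Hence $\dd_n\le^*\rr(Y)$ by Lemma \ref{meet}, and (3) gives $\pi(\rr(K))\le^*\rr(Y\oplus P)$. By Lemma \ref{param},
\[ \rr(K)\le^*\pi(\rr(K))\vee\pi(\rr(Z))\le^*\rr(Y\oplus P), \]
so $K\in\HYP(Y\oplus P)$. This fails for generic parameters, since the map $(K,(G_k)_k)\mapsto(K,P)$ is a homeomorphism. The claim is proved.

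By the claim and Lemma \ref{compact}, $\rr(T)\le^*\cc$. Therefore
\[ \pi^{-1}(\rr(T))\le^*\rr\Bigl(T\oplus K\oplus\bigoplus_kG_k\Bigr) \]
for comeager many choices of the parameters. Lemma \ref{omit} gives $\pi^{-1}(\rr(T))\le^*\rr(T)$, as required.
\end{proof}

Together with Lemma \ref{hyp}, the theorem restricts the action of $\pi$ on all degrees.

\begin{cor}
Let $B^*\in\pi(\deg B)$ and let $Y$ be any set. Then $B$ agrees with a set in $\HYP(Y)$ on a set of density $1$ if and only if $B^*$ does.
\end{cor}

\section{Further results and open questions}

Jockusch and Schupp \cite{JS} asked whether the predecessors of a generic degree always form a countable set. Lemma \ref{split} gives a negative answer. The result is close to Igusa's density theorem \cite{Igusa}, and we record it to justify Observation \ref{o1}.

\begin{prop}\label{cont}
Every nonzero density-$1$ degree bounds an antichain of the size of the continuum.
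\end{prop}

\begin{proof}
Let $\nn(Q)\ne\mathbf0$. By Lemma \ref{split}, $\nn(Q)\not\le\nn(Q'')$ for comeager many $Q''\subseteq Q$. Fix such a $Q''$. If $W$ maps every set of density $1$ disjoint from $Q''$ to a set of density $1$, then $W(\omega\setminus Q'')$ meets $Q$ in an infinite set, and so meets comeager many $Q'\subseteq Q$. Hence $\nn(Q')\not\le\nn(Q'')$ for comeager many $Q'$. Since $\le_g$ is coanalytic, the theorems of Kuratowski--Ulam and Mycielski give a perfect antichain.
\end{proof}

This is the phenomenon which separates Theorem \ref{arb} from rigidity in ZFC. The theorem determines a member of $\pi(\rr(X))$, up to countably many possibilities, only outside a null set. We have not excluded that its values on that null set depend on $X$ in a nonmeasurable way. By Corollary \ref{setwise}, the two parts of the following question are equivalent.

\begin{question}
Does ZFC prove that the generic degrees are rigid? Does it prove that every automorphism preserves the set of embedded Turing degrees?
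\end{question}

By Corollary \ref{ad}, a nontrivial automorphism cannot be shown to exist in $\mathrm{ZF}+\mathrm{DC}$, assuming the consistency of an inaccessible cardinal. We do not know whether the continuum hypothesis yields one. A positive answer to the next question would rule this out.

\begin{question}
Are the embedded Turing degrees first-order definable in the generic degrees?
\end{question}

Finally, the proof of Lemma \ref{iter} composes the same two operators arbitrarily often, and so depends on uniformity. We do not know whether Theorem \ref{main} holds for the nonuniform generic degrees of \cite{DI}.

\end{document}
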